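\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathop{}\!\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Nf}{\mathfrak N}
\newcommand{\Zf}{\mathfrak Z}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclareMathOperator{\PV}{PV}
\DeclareMathOperator{\sgn}{sgn}

\title[A Weighted Energy for Singular Fractional SBE]
{A Short Proof of the A Priori Estimates for Singular Fractional
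Stochastic Burgers Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ji's pathwise \(L^1\), energy, and Besov estimates
for the periodic equation
\[
 (\partial_t+\Lambda^\gamma)u=\partial_x(u^2)+\abs{\partial_x}^{1-\alpha}\xi,
 \qquad 1<\gamma\le2,
\]
in the whole range \(\alpha>\max\{(7-4\gamma)/2,(15-8\gamma)/6\}\).  After a
Zvonkin transform, the remainder \(m\) solves a conservation law whose
quadratic flux has a H\"older coefficient.  Its primitive \(M\) obeys a
maximum principle, and for large \(A\) the weighted energy \(\int(A+M)m^2\)
dissipates \(\norm m_{L^4}^4\) as well as \(\norm m_{H^{\gamma/2}}^2\).  This
absorbs the cubic term at each fixed time.  The proof needs no entropy
estimate, no paralinearization, and no bootstrap between the energy and the
cubic increments.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
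\tableofcontents

\section{Introduction}
\label{sec:intro}

This paper concerns the fractional stochastic Burgers equation
\begin{equation}\label{eq:sbe}
 (\partial_t+\Lambda^\gamma)u=\partial_x(u^2)+\abs{\partial_x}^{1-\alpha}\xi,
 \qquad 1<\gamma\le2,
\end{equation}
on \(\T=\R/\mathbb Z\), driven by a space--time white noise \(\xi\).  The
operator \(\Lambda^s=\abs{\partial_x}^s\) has symbol \(\abs{2\pi k}^s\) and
annihilates constants.  We put
\[
 \Rcal:=\Lambda^{\gamma-2}\partial_x,\qquad
 \nu:=\gamma-1,\qquad
 \sigma:=1-\frac\gamma2,
\]
so that \(\Rcal\) has order \(\nu\) and \(\partial_x\Rcal=-\Lambda^\gamma\).

Ji \cite[Theorem~1.1]{Ji} proved pathwise a priori bounds for a transformed
remainder \(m\) of \eqref{eq:sbe}.  The main difficulty is that the
transformation turns the Burgers flux into \(am^2\), with \(a\) controlled
only in \(C^\beta\) for some \(\beta>\sigma\).  The energy identity therefore
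contains a cubic term \(\int a_ym^3\).  Ji controls it by combining an entropy
estimate, an estimate of cubic increments, and an interpolation argument in
two regimes which feeds the increments back into the energy.

We use a different mechanism.  If \(m_t=(m^2)_y\), and \(M\) is periodic with
\(M_y=m\) and \(M_t=m^2\), then
\begin{equation}\label{eq:model}
 \frac{\dd}{\dd t}\int Mm^2
 =\int m^4+\frac43\int M(m^3)_y=-\frac13\int m^4 .
\end{equation}
Thus weighting the energy by the primitive produces quartic damping.  The
cubic term is of lower order than
\(\norm m_{L^4}^4+\norm m_{H^{\gamma/2}}^2\) as soon as \(\beta>\sigma\), so a
single differential inequality covers the whole range.

\subsection{Related Literature}

The theorem, its enhancement, and the transformed equation are due to Ji
\cite{Ji}.  We also take from that paper the expansion of the linear
response, the coercivity identity for the transformed diffusion, the
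H\"older--Besov duality for the cubic term, and the variable-coefficient
increment identity.  What we need of these is proved below.

The transformations go back to \cite{DD,Zv}, and were combined for singular
Hamilton--Jacobi--Bellman equations by Zhang, Zhu, and Zhu \cite{ZZZ}.  For
the Laplacian, those authors already use a maximum principle for the height
function, followed by energy estimates for its slope.  A comparison principle
is also central to the recent global existence result \cite{SS} for
generalised KPZ, again with the Laplacian.

The mechanism \eqref{eq:model} is classical for inviscid conservation laws.
It is an instance of the div--curl structure \cite{Ta}, or of Varadhan's
interaction identity, for which see \cite{GoP,GJO}.  Space--time \(L^4\)
bounds for the Burgers equation go back at least to \cite{LPT}, and the
primitive is used together with the entropy \(u^2\) in \cite{DOW,GO}.  Our
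contribution is to show that this mechanism survives the rough coefficient and
the transformed nonlocal diffusion, and that it closes the energy estimate.

For the Besov bound we use, as Ji does, the modified
K\'arm\'an--Howarth--Monin identity of Goldman, Josien, and Otto
\cite[Lemma~2.4]{GJO}.  We derive it by doubling variables in the manner of
\cite{Kr}, and apply it only after the energy has been bounded.  Our linear
estimate is an a priori form of the usual paracontrolled argument
\cite{GIP,GP,ZZZ}; its fractional version is developed in \cite{KP}.

\subsection{Outline and Main Result}

As in \cite{Ji}, the result is a deterministic estimate for smooth
enhancements.  A function on \([0,T]\times\T\) is called \emph{smooth} if it is
continuous in time with values in \(C^\infty(\T)\).  Let \(X\) be smooth with
\(X(0)=0\), and let \(u\) be a smooth solution of
\[
 u=e^{-t\Lambda^\gamma}u_0+X+\Kcal(u^2),
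 \qquad
 \Kcal_\lambda g(t):=\int_0^t\partial_xe^{-(t-r)(\Lambda^\gamma+\lambda)}g(r)\dd r,
 \qquad \Kcal:=\Kcal_0 .
\]
When \(X\) is the stochastic convolution of spatially mollified noise, this is
the mollified equation \eqref{eq:sbe}.  All products are classical, and Wick
constants play no role because \(\Kcal\) annihilates them.

\smallskip
\noindent\emph{Step 1: linear response.}
Set
\[
 X_2:=\Kcal(X^2),\qquad X_3:=\Kcal(XX_2),\qquad X_4:=\Kcal(X_2^2),
 \qquad B:=X+X_2,
\]
and let \(\ell\) solve the linear equation
\begin{equation}\label{eq:ell}
 \ell=2X_3+X_4+2\Kcal(B\ell).
\end{equation}
Then \(v:=u-B-\ell\) satisfies
\begin{equation}\label{eq:v}
 v_t=\partial_x\bigl[\Rcal v+2Bv+(v+\ell)^2\bigr],\qquad v(0)=u_0 .
\end{equation}

\noindent\emph{Step 2: Zvonkin transform.}
For \(\lambda\ge0\), let \(\Psi=x+\psi\) and \(J=\partial_x\Psi\) be given by
\begin{equation}\label{eq:psi}
 (\partial_t+\Lambda^\gamma+\lambda)\psi=2BJ,\qquad\psi(0)=0 .
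\end{equation}
If \(J>0\), then \(\Psi(t)\) is a diffeomorphism of \(\T\), and the
\emph{transformed solution} \(m\) is defined by
\[
 v(t,x)=J(t,x)\,m(t,\Psi(t,x)).
\]
In particular \(m(0)=u_0\).  In Section~\ref{sec:linear} we bound \(\ell\) and
\(J\) by one linear estimate and derive the equation for \(m\).

\smallskip
\noindent\emph{Step 3: a priori estimates.}
In Section~\ref{sec:apriori} we bound first the primitive of \(m\), then the
weighted energy, and finally the cubic increments.

\smallskip
The admissible range is
\begin{equation}\label{eq:range}
 1<\gamma\le2,\qquad
 \alpha>\max\Bigl\{\frac{7-4\gamma}2,\frac{15-8\gamma}6\Bigr\}.
\end{equation}
We collect the coefficient and Zvonkin norms in
\[
 \Zf_\beta:=\sup_{t\le T}\bigl(\norm\ell_{C^\beta}+\norm J_{C^\beta}
 +\norm{1/J}_{L^\infty}+\lambda\norm\psi_{C^\beta}\bigr).
\]
The size of the enhanced input is measured by a quantity \(\Nf\), defined in
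\eqref{eq:N-young}--\eqref{eq:N-rough}.  It is dominated by the sum of the
enhanced-model norm and the uniform resolvent-family norm of \cite{Ji}.

\begin{theorem}[Main a priori estimate]\label{thm:main}
Assume \eqref{eq:range}, and let \(T>0\) and \(u_0\in C^\infty(\T)\).
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Suppose that \(J>0\), and let \(\sigma<\beta<1\).  For \(0<s<1/3\), and
for \(0<s<1/2\) if \(\gamma=2\),
\begin{equation}\label{eq:main}
 \norm m_{L^\infty_tL^1}+\norm m_{L^\infty_tL^2}+\norm m_{L^2_tH^{\gamma/2}}
 +\norm m_{L^4_tL^4}+\norm m_{L^3_tB^s_{3,3}}\le C
\end{equation}
on \([0,T]\), where \(C\) depends only on \(\gamma,\beta,s\) and on upper bounds
for \(T\), \(\norm{u_0}_{L^2}\), and \(\Zf_\beta\).
\item There are \(\beta\in(\sigma,1)\) and \(\eps>0\) such that, for every
\(\lambda\ge0\),
\begin{equation}\label{eq:coeff}
 \sup_{t\le T}\bigl(\norm\ell_{C^\beta}+\norm\psi_{C^\beta}
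 +(1+\lambda)^\eps\norm{J-1}_{C^\beta}\bigr)\le C',
\end{equation}
where \(C'\) depends only on the exponents and on upper bounds for \(T\) and
\(\Nf\).
\end{enumerate}
Consequently, on a bounded family of enhanced inputs one has
\(\abs{J-1}\le1/2\) for all \(\lambda\) above a common threshold.  For any
bounded selection of \(\lambda\) with \(\abs{J-1}\le1/2\), the estimate
\eqref{eq:main} is uniform over the family.
\end{theorem}

\begin{proof}
Since \(\norm m_{L^1}\le\norm m_{L^2}\), Proposition~\ref{prop:energy} bounds
the first four terms of \eqref{eq:main}.  Proposition~\ref{prop:besov} bounds
the last.  Part~(ii) is Proposition~\ref{prop:coeff}.  If \(\lambda\) is
bounded and \(J\ge1/2\), then \eqref{eq:coeff} bounds \(\Zf_\beta\), which
gives the final assertion.
\end{proof}

This is \cite[Theorem~1.1]{Ji} with an additional \(L^4\) bound.  The
convergence of the enhancements of mollified white noise is a separate
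statement \cite[Proposition~2.1]{Ji}, which we neither use nor reprove.  The
only results we quote are the standard facts on function spaces and
paraproducts stated in Appendix~\ref{app}, where the notation is also fixed.

\section{Enhanced equation and Zvonkin transform}
\label{sec:linear}

\subsection{Burgers enhancement and the linear estimate}

In this subsection \(\norm f_s:=\sup_{t\le T}\norm{f(t)}_{B^s_{\infty,\infty}}\).
For \(0<s<1\) we also use the parabolic H\"older norm
\[
 \abs f_s:=\norm f_s
 +\sup_{t\ne t'}\frac{\norm{f(t)-f(t')}_{L^\infty}}{\abs{t-t'}^{s/\gamma}} .
\]
Let \(q:=\alpha+(3\gamma-5)/2\).  Condition \eqref{eq:range} says exactly that
\(q>q_*:=\max\{\sigma,\gamma/6\}\).  Note that
\[
 \frac\nu2\le q_*=\sigma<\frac12\quad\text{if }\gamma\le\frac32,
 \qquad
 \frac\nu3\le q_*=\frac\gamma6<\frac\nu2\quad\text{if }\gamma>\frac32 .
\]
With \(Y:=\Kcal(XX_3)\), put
\[
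 Z_0:=\Kcal(X\odot X_3),\quad Z_1:=\Kcal(X\odot X_4),\quad
 Z_2:=\Kcal(X\odot Y),\quad Z_3:=\Kcal(X_2\odot X_3).
\]
The enhanced input of \cite[Section~2]{Ji} consists of the following fields,
where \(\lambda\in\{0\}\cup[1,\infty)\).  Their assigned regularities are at
least those shown.
\[
\begin{array}{c|c|c|c|c|c}
 X&X_2&X_3&X_4,\ Z_0&Z_1,\ Z_2,\ Z_3&(\Kcal_\lambda X)\odot X\\ \hline
 q-\nu&\min\{2q-\nu,q\}&\min\{3q-\nu,q\}&q&2q&2q-\nu
\end{array}
\]
Each is measured with a small loss \(0<\kappa<q-q_*\).  The model also carries
the matching parabolic time moduli of its coordinates; see
\cite[Proposition~2.1 and the proof of Proposition~2.2]{Ji}.  We use these
moduli only for \(X_4\) and \(Z_0,\dots,Z_3\).

Fix exponents
\[
 q_*<\rho<p<\min\{q-\kappa,1/2\},
 \qquad\text{with }p<\nu/2\text{ if }\gamma>3/2,
\]
and set
\[
 \beta:=\min\{\rho,3\rho-\nu\}>\sigma,\qquad \eps:=(p-\rho)/\gamma .
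\]
We need only the following part of the input norm.  If \(\gamma\le3/2\), then
\(\beta=\rho\), and we let
\begin{equation}\label{eq:N-young}
 \Nf:=\norm B_{p-\nu}+\norm{X_3}_\beta+\norm{X_4}_\beta .
\end{equation}
If \(\gamma>3/2\), we let
\begin{equation}\label{eq:N-rough}
\begin{aligned}
 \Nf:={}&\norm X_{p-\nu}+\norm{X_2}_{2p-\nu}+\norm{X_3}_\beta+\abs{X_4}_\rho
 +\sum_{i=0}^3\abs{Z_i}_\rho+\sum_{i=1}^3\norm{Z_i}_{2p}\\
 &+\sup_{\lambda\in\{0\}\cup[1,\infty)}\norm{(\Kcal_\lambda X)\odot X}_{2p-\nu}.
\end{aligned}
\end{equation}
Implicit constants in this subsection depend on the exponents and on upper
bounds for \(T\) and \(\Nf\), but not on \(\lambda\).

\begin{lemma}[Products with the drift]\label{lem:products}
Let \(\gamma>3/2\) and \(\lambda\in\{0\}\cup[1,\infty)\).  For smooth \(f\),
\begin{align}
 \norm{f\odot X}_{2p-\nu}&\lesssim\norm f_{2\rho},\label{eq:prod1}\\
 \norm{X\prec f+X_2f}_{\rho+p-\nu}&\lesssim\norm f_\rho,\label{eq:prod2}\\
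 \norm{\Kcal_\lambda(f\prec X)\odot X}_{2p-\nu}&\lesssim\abs f_\rho .
 \label{eq:prod3}
\end{align}
\end{lemma}

\begin{proof}
We have \(2p<\nu<3\rho\), so the first two bounds follow from \eqref{eq:bony}.
For the third, put \(g=\Kcal_\lambda X\).  Then \(\norm g_p\lesssim1\) by
\eqref{eq:S1}, and
\[
 \Kcal_\lambda(f\prec X)\odot X
 =\bigl[\Kcal_\lambda(f\prec X)-f\prec g\bigr]\odot X
 +\bigl[(f\prec g)\odot X-f(g\odot X)\bigr]+f(g\odot X).
\]
Apply \eqref{eq:S3} and \eqref{eq:prod1} to the first term,
\eqref{eq:commutator} to the second, and \eqref{eq:bony} to the third.
\end{proof}

Set
\[
 [f]:=\norm f_\rho\quad\text{if }\gamma\le3/2,
 \qquad
 [f]:=\abs f_\rho+\norm{f\odot X}_{2p-\nu}\quad\text{if }\gamma>3/2 .
\]

\begin{lemma}[Linear estimate]\label{lem:linear}
Let \(\lambda\ge0\), and let \(U,V\) be smooth with \([V]<\infty\).  If
\(U=V+2\Kcal_\lambda(BU)\), then
\[
 [U]+\norm{BU}_{p-\nu}\lesssim[V].
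\]
\end{lemma}

\begin{proof}
Since \(U-V\) is \(C^1\) in time, \([U]\) is finite.  Multiplying \(U\) and
\(V\) by \(e^{-\mu t}\) replaces \(\lambda\) by \(\lambda+\mu\), and changes
the norms by factors controlled by \(\mu\) and \(T\).  We may therefore take
\(\lambda\ge1\) as large as we need.  By absorption, it suffices to prove
\begin{equation}\label{eq:absorb}
 \norm{BU}_{p-\nu}\lesssim[U],
 \qquad
 [U]\lesssim[V]+\lambda^{-\eps}[U].
\end{equation}

If \(\gamma\le3/2\), then \(\abs{p-\nu}<\rho\).  The first bound is then the
product estimate in \eqref{eq:bony}, and the second follows from it by
\eqref{eq:S2}.

If \(\gamma>3/2\), write \(BU=U\prec X+g\) with \(g=U\odot X+X\prec U+X_2U\).
By \eqref{eq:prod2}, \(\norm g_{\rho+p-\nu}\lesssim[U]\).  This gives the first
bound in \eqref{eq:absorb}, and \eqref{eq:S2} yields
\(\abs U_\rho\lesssim[V]+\lambda^{-\eps}[U]\).  Moreover, by
\eqref{eq:prod3}, \eqref{eq:prod1}, and \eqref{eq:S1},
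\[
 \norm{(U-V)\odot X}_{2p-\nu}
 \lesssim\abs U_\rho+\norm{\Kcal_\lambda g}_{2\rho}
 \lesssim\abs U_\rho+\lambda^{-\eps}[U].
\]
The last two estimates give the second bound in \eqref{eq:absorb}.
\end{proof}

\begin{proposition}[Bounds for the response and the Zvonkin map]
\label{prop:coeff}
The estimate \eqref{eq:coeff} holds with the above \(\beta\) and \(\eps\).
\end{proposition}

\begin{proof}
Differentiating \eqref{eq:psi} gives \(J=1+2\Kcal_\lambda(BJ)\).  By
Lemma~\ref{lem:linear} with \(V=1\), we have \(\norm{BJ}_{p-\nu}\lesssim1\).
Hence \(\norm{J-1}_\rho\lesssim(1+\lambda)^{-\eps}\) by \eqref{eq:S2}.  This
bounds \(\psi_x\), and integrating \eqref{eq:psi} over \(\T\) gives
\(\abs{\int\psi}\le2T\sup_t\abs{\int BJ}\lesssim1\).

It remains to bound \(\ell\).  If \(\gamma\le3/2\), apply
Lemma~\ref{lem:linear} to \eqref{eq:ell} with \(V=2X_3+X_4\).  If
\(\gamma>3/2\), put
\[
 W:=X_4+4Y=X_4+4Z_0+4\Kcal(X\prec X_3+X_3\prec X).
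\]
Then \(\abs W_\rho\lesssim1\) by \eqref{eq:bony} and \eqref{eq:S2}.  By
\eqref{eq:ell}, \(U:=\ell-2X_3-W\) solves \(U=V+2\Kcal(BU)\) with
\[
\begin{aligned}
 V&=4\Kcal(X_2X_3)+2\Kcal(BW)
   =2\Kcal(W\prec X)+\Kcal g+2Z_1+8Z_2+4Z_3,\\
 g&=4(X_2\prec X_3+X_3\prec X_2)+2(X\prec W+X_2W).
\end{aligned}
\]
We have \([\Kcal(W\prec X)]\lesssim1\) by \eqref{eq:S2} and \eqref{eq:prod3}.
Also \(\norm g_{\rho+p-\nu}\lesssim1\) by \eqref{eq:bony} and \eqref{eq:prod2}.
By \eqref{eq:S1}, \eqref{eq:S2}, and \eqref{eq:N-rough}, the other four terms
of \(V\) are thus bounded in both \(\abs\cdot_\rho\) and
\(\norm\cdot_{2\rho}\).  So \([V]\lesssim1\) by \eqref{eq:prod1}, and
Lemma~\ref{lem:linear} gives \(\norm U_\rho\lesssim1\).  Hence
\(\norm\ell_\beta\lesssim1\).
\end{proof}

\subsection{The transformed equation and its flux operator}

From now on \(J>0\), and \(\beta\in(\sigma,1)\) is arbitrary.  Constants depend
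only on \(\gamma,\beta\) and on upper bounds for \(T\), \(\norm{u_0}_{L^2}\),
and \(\Zf_\beta\).  The maps \(\Psi\) and \(\Phi:=\Psi^{-1}\) are uniformly
Lipschitz.  The coefficients
\[
 a:=J^2\circ\Phi,\qquad b:=(2\ell J+\lambda\psi)\circ\Phi,\qquad
 R:=\ell^2\circ\Phi
\]
are therefore bounded in \(C^\beta\), and \(a\gtrsim1\).  Define the flux
operator \(\Dcal\) by
\begin{equation}\label{eq:D}
 (\Dcal f)\circ\Psi:=\Rcal(Jw)-w\Rcal J,\qquad w=f\circ\Psi .
\end{equation}

\begin{proposition}[Change of variables]\label{prop:equation}
The transformed solution is \(C^1\) in time and satisfies
\begin{equation}\label{eq:m}
 m_t=\partial_y(am^2+G),\qquad G:=\Dcal m+bm+R .
\end{equation}
\end{proposition}

\begin{proof}
Both \(v\) and \(\psi\) are \(C^1\) in time with values in \(C^\infty\), and
hence so is \(m\).  Let \(w=m\circ\Psi\), so that \(v=Jw\).  The chain rule
gives \(v_t=J(m_t\circ\Psi)+\partial_x(w\Psi_t)\).  By \eqref{eq:psi},
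\(\Psi_t=\Rcal J+2BJ-\lambda\psi\).  On inserting \eqref{eq:v}, the terms
containing \(B\) cancel:
\[
 J(m_t\circ\Psi)
 =\partial_x\bigl[\Rcal(Jw)-w\Rcal J+(Jw+\ell)^2+\lambda\psi w\bigr].
\]
The bracket equals \((am^2+G)\circ\Psi\), and division by \(J\) gives
\eqref{eq:m}.
\end{proof}

The second bound in the next lemma takes the place of the paralinearization
in \cite[Proposition~2.7]{Ji}.  The proof is short because it uses
\(\beta>\sigma\), which the theorem assumes in any case.

\begin{lemma}[Coercivity and boundedness]\label{lem:D}
For \(f\in C^\infty(\T)\),
\[
 \int f_y\,\Dcal f\dd y\ge c\norm f_{H^{\gamma/2}}^2-C\norm f_{L^2}^2,
 \qquad
 \norm{\Dcal f}_{H^\sigma}\lesssim\norm f_{H^{\gamma/2}} .
\]
\end{lemma}

\begin{proof}
Composition with \(\Psi\) preserves these norms up to constants, so we work
with \(w=f\circ\Psi\).  Integrating by parts and using
\(\partial_x\Rcal=-\Lambda^\gamma\), we find
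\[
 \int f_y\,\Dcal f\dd y
 =\int w_x\bigl[\Rcal(Jw)-w\Rcal J\bigr]\dd x
 =\int J\bigl[w\Lambda^\gamma w-\tfrac12\Lambda^\gamma(w^2)\bigr]\dd x .
\]
The last bracket is nonnegative by \eqref{eq:positivity}, and its integral is
\(\norm{\Lambda^{\gamma/2}w}_{L^2}^2\).  This proves the first bound.

If \(\gamma=2\), then \(\sigma=0\) and \eqref{eq:D} equals \(Jw_x\), so the
second bound is clear.  If \(\gamma<2\), then \eqref{eq:kernels} and
\(\delta_h(Jw)=w\delta_hJ+J\delta_hw+\delta_hJ\,\delta_hw\) give
\[
 \Rcal(Jw)-w\Rcal J
 =J\Rcal w+c_\gamma'\int_\R\delta_hJ\,\delta_hw\,\frac{\sgn h}{\abs h^\gamma}\dd h .
\]
Since \(\sigma+\nu=\gamma/2\), \eqref{eq:multiplier} gives
\(\norm{J\Rcal w}_{H^\sigma}\lesssim\norm w_{H^{\gamma/2}}\).  For a fixed
\(\beta'\in(\sigma,\beta)\), \eqref{eq:multiplier} and \eqref{eq:increments}
give
\[
 \norm{\delta_hJ\,\delta_hw}_{H^\sigma}
 \lesssim\norm{\delta_hJ}_{C^{\beta'}}\norm{\delta_hw}_{H^\sigma}
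 \lesssim\min\{1,\abs h\}^{\beta-\beta'+\gamma-1}\norm w_{H^{\gamma/2}} .
\]
This is integrable against \(\abs h^{-\gamma}\dd h\).
\end{proof}

Together with \eqref{eq:multiplier}, the lemma gives
\begin{equation}\label{eq:G}
 \norm{bm+R}_{H^\sigma}\lesssim1+\norm m_{H^\sigma},
 \qquad
 \norm G_{H^\sigma}\lesssim1+\norm m_{H^{\gamma/2}} .
\end{equation}

\section{A priori estimates}
\label{sec:apriori}

\subsection{Maximum principle for the primitive}

The mean \(\bar m=\int_\T u_0\) is conserved by \eqref{eq:m}.  Define
\[
 M(t,y):=\int_0^y(u_0-\bar m)\dd z+\int_0^t(am^2+G)(r,y)\dd r .
\]
Then \(M\) is periodic in \(y\), and
\begin{equation}\label{eq:M}
 M_y=m-\bar m,\qquad M_t=am^2+G .
\end{equation}

\begin{lemma}[Bound for the primitive]\label{lem:max}
We have \(\abs M\lesssim1\) on \([0,T]\times\T\).
\end{lemma}

\begin{proof}
Let \(w=m\circ\Psi\).  Since \(\partial_x(M\circ\Psi)=J(w-\bar m)\),
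definition \eqref{eq:D} reads
\[
 (\Dcal m)\circ\Psi=-\Lambda^\gamma(M\circ\Psi)-(w-\bar m)\Rcal J .
\]
At a maximum point of \(\pm M(t,\cdot)\) we have \(m=\bar m\), and therefore
\(\pm\Dcal m\le0\) by \eqref{eq:positivity}.  At that point
\[
 \pm M_t\le C_0:=\sup_{[0,T]\times\T}\abs{a\bar m^2+b\bar m+R}.
\]
Hence \(\pm M-(C_0+1)t\) attains its maximum over \([0,T]\times\T\) at \(t=0\).
It follows that \(\abs M\le2\norm{u_0}_{L^1}+(C_0+1)T\).
\end{proof}

\subsection{Weighted energy estimate and closure}

At each time, write
\[
 D:=\norm m_{H^{\gamma/2}},\qquad P:=\norm m_{L^4}^2,\qquad Q:=1+D^2+P^2 .
\]
Since \(\gamma/2>\max\{1-\beta,\sigma\}\), we can fix \(\eta\in(0,1/4)\) with
\[
 \tau:=(1-4\eta)\frac\gamma2>\max\{1-\beta,\sigma\}.
\]

\begin{lemma}[The cubic terms are of lower order]\label{lem:cubic}
For \(f\in\{m,Mm\}\),
\[
 \norm f_{H^{\gamma/2}}\lesssim D+P,\qquad
 \norm f_{H^\tau}\lesssim Q^{1/2-\eta},\qquad
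 \norm{fm^2}_{B^{1-\beta}_{1,1}}\lesssim Q^{1-\eta}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:M}, \(\norm{\delta_hM}_{L^4}\le2h\norm m_{L^4}\) for \(h>0\).  With
Lemma~\ref{lem:max}, this gives
\[
 \norm f_{L^4}\lesssim P^{1/2},\qquad
 \norm{\delta_hf}_{L^2}\lesssim\norm{\delta_hm}_{L^2}+hP .
\]
The first bound follows from \eqref{eq:besov} if \(\gamma<2\), and by letting
\(h\to0\) in the difference quotient if \(\gamma=2\).  The second follows by
interpolation:
\[
 \norm f_{H^\tau}\le\norm f_{L^2}^{4\eta}\norm f_{H^{\gamma/2}}^{1-4\eta}
 \lesssim Q^{\eta}Q^{(1-4\eta)/2}.
\]
Finally, H\"older's inequality gives \(\norm{fm^2}_{L^1}\lesssim Q^{3/4}\) and
\[
 \norm{\delta_h(fm^2)}_{L^1}
 \lesssim P\bigl(\norm{\delta_hf}_{L^2}+\norm{\delta_hm}_{L^2}\bigr)
 \lesssim h^\tau Q^{1-\eta}.
\]
Since \(\tau>1-\beta\), the third bound follows from \eqref{eq:besov}.
\end{proof}

\begin{proposition}[Weighted energy inequality]\label{prop:energy}
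There are constants \(A\ge1+\sup\abs M\) and \(c,C>0\) such that
\begin{equation}\label{eq:lyapunov}
 \frac{\dd}{\dd t}\int(A+M)m^2+cQ\le C .
\end{equation}
Consequently,
\begin{equation}\label{eq:energy-bound}
 \sup_{t\le T}\norm{m(t)}_{L^2}^2+\int_0^TQ\dd t\lesssim1 .
\end{equation}
\end{proposition}

\begin{proof}
We use twice the pointwise identity
\begin{equation}\label{eq:pointwise}
 m\,\partial_y(am^2)=\tfrac23\partial_y(am^3)+\tfrac13a_ym^3 .
\end{equation}
First, testing \eqref{eq:m} with \(m\) gives
\[
 \frac12\frac{\dd}{\dd t}\int m^2+\int m_y\,\Dcal m
 =\frac13\int a_ym^3+\int m\,\partial_y(bm+R).
\]
By \eqref{eq:duality}, \eqref{eq:G}, and Lemma~\ref{lem:cubic}, the right-hand
side is at most a constant times
\[
 \norm{m^3}_{B^{1-\beta}_{1,1}}+D\bigl(1+\norm m_{H^\tau}\bigr)\lesssim Q^{1-\eta}.
\]
Since \(\norm m_{L^2}^2\le Q^{1/2}\), Lemma~\ref{lem:D} yields
\begin{equation}\label{eq:first}
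 \frac{\dd}{\dd t}\int m^2+c_1D^2\le CQ^{1-\eta}.
\end{equation}

Second, by \eqref{eq:m} and \eqref{eq:M},
\[
 \frac{\dd}{\dd t}\int Mm^2=\int(am^2+G)m^2+2\int Mm\,\partial_y(am^2+G).
\]
Insert \eqref{eq:pointwise} and use
\(\int M\partial_y(am^3)=-\int(m-\bar m)am^3\).  We obtain
\[
 \frac{\dd}{\dd t}\int Mm^2+\frac13\int am^4
 =\frac{4\bar m}3\int am^3+\frac23\int a_yMm^3+\int Gm^2+2\int G_yMm .
\]
By \eqref{eq:duality}, \eqref{eq:G}, and Lemma~\ref{lem:cubic}, the first two
terms on the right are \(O(Q^{1-\eta})\), and the last two are
\(O((1+D)(D+P))\).  As \(\int am^4\gtrsim P^2\), Young's inequality gives
\begin{equation}\label{eq:second}
 \frac{\dd}{\dd t}\int Mm^2+c_2P^2\le C_2D^2+CQ^{1-\eta}.
\end{equation}

Choose \(A\ge1+\sup\abs M\) with \(Ac_1\ge C_2+1\), and add \(A\) times
\eqref{eq:first} to \eqref{eq:second}.  For a suitable \(c>0\),
\[
 \frac{\dd}{\dd t}\int(A+M)m^2+2cQ\le CQ^{1-\eta}\le cQ+C' .
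\]
This is \eqref{eq:lyapunov}.  Since \(1\le A+M\le2A\), integration in time
gives \eqref{eq:energy-bound}.
\end{proof}

\begin{remark}
The constants in \eqref{eq:lyapunov} depend on \(u_0\) only through
\(\norm{u_0}_{L^1}\).  The functional \(E=\int(A+M)m^2\) satisfies
\(E^2\lesssim Q\), and so \(E'+cE^2\le C\).  Hence
\(\norm{m(t)}_{L^2}^2\lesssim1+t^{-1}\) on \((0,T]\), uniformly over initial
data bounded in \(L^1\).
\end{remark}

\subsection{Cubic increments and the Besov estimate}

With \eqref{eq:energy-bound} in hand, every error term in the increment
identity is already known to be bounded.

\begin{proposition}[Besov estimate]\label{prop:besov}
For \(0<h\le1\),
\begin{equation}\label{eq:cubic-increments}
 \int_0^T\norm{\delta_hm}_{L^3}^3\dd t\lesssim
 \begin{cases}h,&1<\gamma<2,\\ h^{3/2},&\gamma=2.\end{cases}
\end{equation}
Consequently \(\norm m_{L^3_tB^s_{3,3}}\lesssim_s1\) for \(0<s<1/3\), and for
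\(0<s<1/2\) if \(\gamma=2\).
\end{proposition}

\begin{proof}
The consequence follows from \eqref{eq:besov}, since
\(\norm m_{L^3}^3\le Q\).  If \(\gamma=2\), then
\[
 \norm{\delta_hm}_{L^3}^3\le\norm{\delta_hm}_{L^\infty}\norm{\delta_hm}_{L^2}^2
 \lesssim h^{1/2}D\cdot hD\cdot\norm m_{L^2},
\]
and \eqref{eq:energy-bound} gives \eqref{eq:cubic-increments}.

Let \(\gamma<2\).  For \(n,k\in\R\), put
\(\Theta(n,k):=\frac13(n-k)\abs{n-k}(2n+k)\).  This \(C^1\) function vanishes
for \(n=k\) and satisfies
\[
\begin{gathered}
 \partial_n\Theta(n,k)=2n\abs{n-k},\qquad
 n^2\abs{n-k}-\Theta(n,k)=\tfrac13\abs{n^3-k^3},\\
 \Theta(n,k)+\Theta(k,n)=\tfrac13\abs{n-k}^3 .
\end{gathered}
\]
By the first two identities, for every constant \(k\),
\begin{equation}\label{eq:kruzhkov}
 \abs{m-k}\,\partial_y(am^2)
 =\partial_y\bigl[a\Theta(m,k)\bigr]+\tfrac13a_y\abs{m^3-k^3}.
\end{equation}
Set \(I_h:=\frac12\int_0^h\int_\T\delta_rm\,\abs{\delta_rm}\dd y\dd r\).  With
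\(z=y+r\),
\[
 I_h'=\int_\T\int_y^{y+h}\abs{m(z)-m(y)}\,\bigl[m_t(z)-m_t(y)\bigr]\dd z\dd y .
\]
Insert \eqref{eq:m}.  In the term with \(m_t(z)\), apply \eqref{eq:kruzhkov}
with \(k=m(y)\) and integrate over \(z\in(y,y+h)\).  In the term with
\(m_t(y)\), apply it with \(k=m(z)\) and integrate first over \(y\in(z-h,z)\).
The boundary terms add up to the integral over \(\T\) of
\[
 a_h\Theta(m_h,m)+a\Theta(m,m_h)
 =\tfrac13a\abs{\delta_hm}^3+\delta_ha\,\Theta(m_h,m).
\]
Therefore
\begin{equation}\label{eq:khm}
\begin{aligned}
 \frac13\int a\abs{\delta_hm}^3
 ={}&I_h'-\int\delta_ha\,\Theta(m_h,m)\\
 &-\int_0^h\!\int\Bigl[\tfrac13(\delta_ra)_y\abs{\delta_r(m^3)}
 +(\delta_rG)_y\abs{\delta_rm}\Bigr]\dd y\dd r .
\end{aligned}
\end{equation}
Since \(\abs{\Theta(n,k)}\le\abs{n-k}(\abs n+\abs k)^2\) and
\(\beta+\gamma/2>1\),
\[
 \int\abs{\delta_ha\,\Theta(m_h,m)}
 \lesssim h^\beta\norm{\delta_hm}_{L^2}P
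 \lesssim h^{\beta+\gamma/2}DP\le hQ .
\]
Translations and the map \(f\mapsto\abs f\) are bounded on
\(B^{1-\beta}_{1,1}\) and on \(H^{\gamma/2}\).  By \eqref{eq:duality},
\eqref{eq:G}, and Lemma~\ref{lem:cubic}, the inner integral in the last term
of \eqref{eq:khm} is thus bounded, uniformly in \(r\), by a constant times
\[
 \norm{m^3}_{B^{1-\beta}_{1,1}}+\norm G_{H^\sigma}D\lesssim Q .
\]
Hence \(\frac13\int a\abs{\delta_hm}^3\le I_h'+ChQ\).  Integrate in time, and
use \(\abs{I_h}\le2h\norm m_{L^2}^2\) and \eqref{eq:energy-bound}.
\end{proof}

\appendix
\section{Notation and auxiliary estimates}
\label{app}

\noindent\textbf{Function spaces.}
We write \(f_h=f(\cdot+h)\) and \(\delta_hf=f_h-f\).  Integrals without a domain
are over \(\T\).  The facts in this paragraph are standard; see
\cite[Chapters~1 and~2]{BCD}.  For \(0<s<1\) and \(1\le r<\infty\), we have
\(C^s=B^s_{\infty,\infty}\), \(H^s=B^s_{2,2}\), and
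\begin{equation}\label{eq:besov}
 \norm f_{B^s_{r,r}}^r\asymp\norm f_{L^r}^r
 +\int_0^1h^{-1-sr}\norm{\delta_hf}_{L^r}^r\dd h .
\end{equation}
It follows that \(f\mapsto\abs f\) and bi-Lipschitz changes of variable are
bounded on these spaces.  The same is true on \(L^2\) and \(H^1\).  Moreover,
\begin{gather}
 \norm{gf}_{H^s}\lesssim\norm g_{C^{s'}}\norm f_{H^s}
 \qquad(0\le s<s'<1),\label{eq:multiplier}\\
\begin{aligned}
 \norm{\delta_hf}_{H^s}&\lesssim\abs h^{s'-s}\norm f_{H^{s'}}
 &&(0\le s'-s\le1),\\
 \norm{\delta_hg}_{C^s}&\lesssim\abs h^{s'-s}\norm g_{C^{s'}}
 &&(0<s<s'<1),
\end{aligned}\label{eq:increments}
\end{gather}
and, by duality,
\begin{equation}\label{eq:duality}
 \abs*{\int g_yf}\lesssim\norm g_{C^\beta}\norm f_{B^{1-\beta}_{1,1}},
 \qquad
 \abs*{\int g_yf}\lesssim\norm g_{H^\sigma}\norm f_{H^{\gamma/2}} .
\end{equation}

\medskip
\noindent\textbf{Kernels.}
For \(1<\gamma<2\), testing on Fourier modes shows that
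\begin{equation}\label{eq:kernels}
 \Lambda^\gamma f=-c_\gamma\PV\int_\R\frac{\delta_hf}{\abs h^{1+\gamma}}\dd h,
 \qquad
 \Rcal f=c_\gamma'\int_\R\delta_hf\,\frac{\sgn h}{\abs h^\gamma}\dd h,
\end{equation}
with \(c_\gamma,c_\gamma'>0\).  The first formula and
\(\delta_h(f^2)-2f\delta_hf=(\delta_hf)^2\) give
\begin{equation}\label{eq:positivity}
 \Lambda^\gamma f\ge0\ \text{ at a maximum of }f,
 \qquad
 f\Lambda^\gamma f-\tfrac12\Lambda^\gamma(f^2)\ge0 .
\end{equation}
The second inequality is that of C\'ordoba and C\'ordoba \cite{CC}.  Both are
immediate for \(\gamma=2\).

\medskip
\noindent\textbf{Paraproducts.}
Let \((\Delta_j)_{j\ge-1}\) be the Littlewood--Paley blocks, and put
\[
 f\prec g=\sum_{i\le j-2}\Delta_if\,\Delta_jg,\qquad
 f\odot g=\sum_{\abs{i-j}\le1}\Delta_if\,\Delta_jg,
\]
so that \(fg=f\prec g+f\odot g+g\prec f\).  In the norms of
Section~\ref{sec:linear}, Bony's estimates \cite[Lemma~2.1]{GIP} read
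\begin{equation}\label{eq:bony}
\begin{aligned}
 \norm{f\prec g}_{s_2}&\lesssim\norm f_{L^\infty}\norm g_{s_2},\\
 \norm{f\prec g}_{s_1+s_2}&\lesssim\norm f_{s_1}\norm g_{s_2}&&(s_1<0),\\
 \norm{f\odot g}_{s_1+s_2}+\norm{fg}_{\min\{s_1,s_2\}}
 &\lesssim\norm f_{s_1}\norm g_{s_2}&&(s_1+s_2>0).
\end{aligned}
\end{equation}
If \(0<s_1<1\) and \(s_2+s_3<0<s_1+s_2+s_3\), then by \cite[Lemma~2.4]{GIP},
\begin{equation}\label{eq:commutator}
 \norm{(f_1\prec f_2)\odot f_3-f_1(f_2\odot f_3)}_{s_1+s_2+s_3}
 \lesssim\norm{f_1}_{s_1}\norm{f_2}_{s_2}\norm{f_3}_{s_3}.
\end{equation}

Estimates of the following kind are well known \cite{GP,KP,ZZZ}.  We include
the proof to display the dependence on \(\lambda\).

\begin{lemma}[Schauder and commutator estimates]\label{lem:schauder}
Let \(0<\rho<p<1\), \(\eps=(p-\rho)/\gamma\), and \(s\in\R\).  For smooth
\(f,g\), uniformly in \(\lambda\ge0\),
\begin{align}
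 \norm{\Kcal_\lambda g}_{s+\nu}
 +(1+\lambda)^\eps\norm{\Kcal_\lambda g}_{s+\nu-(p-\rho)}
 &\lesssim\norm g_s,\label{eq:S1}\\
 (1+\lambda)^\eps\abs{\Kcal_\lambda g}_\rho&\lesssim\norm g_{p-\nu},
 \label{eq:S2}\\
 \norm{\Kcal_\lambda(f\prec g)-f\prec\Kcal_\lambda g}_{\rho+p}
 &\lesssim\abs f_\rho\norm g_{p-\nu}.\label{eq:S3}
\end{align}
\end{lemma}

\begin{proof}
In this proof \(g_j=\Delta_jg\), \(f_j=\sum_{i\le j-2}\Delta_if\), and
\(L^\infty\) norms are taken over space and time.  The nonzero frequencies of
\(g_j\) and \(f_jg_j\) lie in \(2^j\) times a fixed annulus.  Cut off the symbol
of \(\partial_xe^{-r\Lambda^\gamma}\) smoothly to a slightly larger annulus, and
let \(k_j(r,\cdot)\) be the resulting kernel on \(\R\).  On \(g_j\) and
\(f_jg_j\), the operator acts by convolution with \(k_j(r,\cdot)\).  Scaling and
two integrations by parts in frequency give
\begin{equation}\label{eq:kj}
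 \abs{k_j(r,z)}\lesssim2^{2j}e^{-c2^{\gamma j}r}(1+2^j\abs z)^{-2}.
\end{equation}
Hence
\(\norm{\Kcal_\lambda g_j}_{L^\infty}\lesssim
2^j(\lambda+2^{\gamma j})^{-1}\norm{g_j}_{L^\infty}\).  This implies
\eqref{eq:S1}, because
\(\lambda+2^{\gamma j}\gtrsim(1+\lambda)^\eps2^{\gamma j(1-\eps)}\).

Since
\(\partial_t\Kcal_\lambda g_j=\partial_xg_j-(\lambda+\Lambda^\gamma)\Kcal_\lambda g_j\),
Bernstein's inequality also gives
\(\norm{\partial_t\Kcal_\lambda g_j}_{L^\infty}\lesssim2^j\norm{g_j}_{L^\infty}\).
With \(d=\min\{\abs{t-t'},(1+\lambda)^{-1}\}\), the two bounds yield
\[
 \abs{\Kcal_\lambda g(t,x)-\Kcal_\lambda g(t',x)}
 \lesssim\norm g_{p-\nu}\sum_j2^{j(\gamma-p)}\min\{d,2^{-\gamma j}\}
 \lesssim d^{p/\gamma}\norm g_{p-\nu}.
\]
As \(d^{p/\gamma}\le\abs{t-t'}^{\rho/\gamma}(1+\lambda)^{-\eps}\), this and
\eqref{eq:S1} prove \eqref{eq:S2}.

The function in \eqref{eq:S3} is the sum over \(j\) of
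\[
 \int_0^t\!\int_\R e^{-\lambda r}k_j(r,z)
 \bigl[f_j(t-r,x-z)-f_j(t,x)\bigr]g_j(t-r,x-z)\dd z\dd r .
\]
The bracket is \(O(\abs f_\rho(r^{1/\gamma}+\abs z)^\rho)\).  By
\eqref{eq:kj}, the \(j\)-th term is therefore
\(O(2^{-j(\rho+p)}\abs f_\rho\norm g_{p-\nu})\).  Its frequencies lie in an
annulus of size \(2^j\), and \eqref{eq:S3} follows.
\end{proof}

\end{document}
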